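\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ploc}{P_{\mathrm{loc}}}
\newcommand{\Pbit}{P_{\mathrm{bit}}}
\newcommand{\Pglo}{P_{\mathrm{glo}}}

\begin{document}
\title{The optimal error exponent of camellia codes:\\ a tight bound via petal refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a camellia code of length $n$, rate $R$, expansion $\delta$ and correlation $\rho$, on a symmetric channel of capacity above $R+\delta$. Abbe and Sandon \cite{camellia} bounded its bit-error probability by $O(\sqrt\rho)$, and Pfister \cite{pfister} recently obtained $\exp(-\Omega(1/\rho))$. We show that the governing parameter is the product $\delta\rho$. The bit-error probability is at most $\exp(-\Omega(1/(\delta\rho)))$, and the correlation only needs to stay away from $1$. The proof refines the petals before boosting on them. When $\delta$, $\rho$ and $\delta\rho\log n$ tend to $0$, we also find the exact exponent: the bit and block error probabilities are at most $Z^{(1-o(1))(1-R)/(\delta\rho)}$ at every rate below capacity, where $Z$ is the Bhattacharyya parameter. The sum of a Reed-Muller (RM) code and a repetition code shows that the order of the first exponent and the constant in the second are optimal. For longer codes the exact constant remains open.
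\end{abstract}

\begin{definition}
A symmetric channel maps $X_i$ to $Y_i=(\epsilon_i,X_i\oplus z_i)$, where the noise symbols $N_i=(\epsilon_i,z_i)$ are i.i.d., $\epsilon_i\in[0,1/2]$, and $z_i\sim\mathrm{Ber}(\epsilon_i)$ given $\epsilon_i$. Its capacity in bits is $C$, and $Z=\E[2\sqrt{\epsilon_i(1-\epsilon_i)}]$. Let $X$ be uniform in a nonzero binary linear code of length $n$, rate $R$ and minimum distance $d$. We write $\Pglo$ for the optimal error probability of decoding $X$ from $Y$. We write $\Pbit$ and $\Ploc$ for that of decoding $X_i$ from $Y$ and from $Y_{[n]\setminus\{i\}}$ respectively, maximized over $i$.
\end{definition}

A BSC$(\epsilon)$ is a degraded erasure channel of erasure probability $2\epsilon$. Together with a union bound, this gives
\begin{equation}\label{compare}
2\E[\epsilon_i]\,\Ploc\le \Pbit\le\Pglo\le n\Pbit\le n\Ploc .
\end{equation}
We identify words with their supports. For $A\subseteq[n]$, let $r(A)$ be the dimension of the code restricted to $A$; this function is submodular. For $i\notin A$, write $i\in\cl(A)$ if $r(A\cup\{i\})=r(A)$, that is, if $u\cup\{i\}$ is a dual codeword for some $u\subseteq A$.

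\begin{definition}\label{def}
Fix a transitive group $G$ of coordinate permutations preserving the code. A petal is a random set $P\subseteq[n]$ with a $G$-invariant law and positive density $\theta=\PP(i\in P)$. It has expansion $\delta$ if $\E\, r(P)\le(R+\delta)\theta n$, and correlation $\rho$ if $\PP(j\in P\mid i\in P)\le\rho$ for all $i\ne j$. The code is a camellia code with parameters $\delta>0$ and $0<\rho<1$ if it has such a petal. We set $\kappa=1/(\delta\rho)$.
\end{definition}

This covers the camellia codes of \cite{camellia}, where $G$ is the full symmetry group, $P$ is uniform on an invariant collection, and every member of the collection has rate at most $R+\delta$. We use two inequalities for independent random variables $N_1,\dots,N_n$.
\begin{itemize}
\item[(F)] Finner \cite{finner}. If $f_A\ge0$ depends only on $N_A$, and the weights $w_A> 0$ satisfy $\sum_{A\ni j}w_A\le1$ for all $j$, then $\E\prod_A f_A^{w_A}\le\prod_A(\E f_A)^{w_A}$.
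\item[(T)] Talagrand \cite{talagrand}. Let $d_T(y,\mathcal S)=\sup_{\|a\|_2\le1}\inf_{y'\in\mathcal S}\sum_{j:y_j\ne y_j'}|a_j|$. Then $\PP(N\in\mathcal S)\,\PP(d_T(N,\mathcal S)\ge x)\le e^{-x^2/4}$ for all $x\ge0$.
\end{itemize}
Our base case is Pfister's bound. We include its proof because our petals have variable size.

\begin{lemma}[\cite{pfister}]\label{base}
If there is a petal of expansion $\delta<C-R$ and correlation $\rho$, then $\Ploc\le\exp(-(C-R-\delta)/(2\rho))$.
\end{lemma}
\begin{proof}
Let $I_{P,i}=I(X_i;Y_{P\setminus\{i\}})$. By data processing and the chain rule,
\[
\sum_{i\in P}I_{P,i}\ge\sum_{i\in P}I(Y_i;Y_{P\cap[i-1]})=C|P|-I(X_P;Y_P)\ge C|P|-r(P).
\]
Fix $i$ and let $\alpha$ be the law of $P$ given $i\in P$. By invariance, $\sum_P\alpha(P)I_{P,i}\ge C-R-\delta$.

Let $\pi_P=\PP(X_i=1\mid Y_{P\setminus\{i\}})$ and $L_P=\pi_P/(1-\pi_P)$, and decode $X_i$ by the sign of $\sum_P\alpha(P)\ln L_P$. By symmetry we may assume $X=0$, and $\E[\sqrt{L_P}\mid X=0]$ equals the unconditional mean $Z_P$ of $2\sqrt{\pi_P(1-\pi_P)}$. The binary entropy of $\pi$ is at least $4\pi(1-\pi)$, so $Z_P^2\le1-I_{P,i}\le e^{-I_{P,i}}$. By Markov's inequality and (F), the error probability is at most
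\[
\E\Big[\prod_P\big(\sqrt{L_P}\big)^{\alpha(P)/\rho}\,\Big|\,X=0\Big]\le\prod_PZ_P^{\alpha(P)/\rho}\le e^{-(C-R-\delta)/(2\rho)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
A camellia code on a symmetric channel of capacity $C>R+\delta$ satisfies
\[
\Ploc\le\exp\left(-\frac{(C-R)(C-R-\delta)(1-\rho)^2}{64\,\delta\rho}\right).
\]
\end{theorem}

\begin{theorem}\label{exact}
Fix a symmetric channel with $0<Z<1$, and a sequence of camellia codes with $C-R-\delta=\Omega(1)$, $1-\rho=\Omega(1)$ and $\delta\rho\log n\to0$. For every fixed $\Lambda\ge1$, we have $\Pglo\le e^{o(\kappa)}Z^{\min(d,\Lambda\kappa)}$. If moreover $\delta\to0$ and $\rho\to0$, then
\[
\max(\Pglo,\Ploc)\le Z^{(1-o(1))\frac{1-R}{\delta\rho}}.
\]
\end{theorem}

Theorem \ref{main} rests on exchanging expansion for correlation while keeping their product bounded. Intersections shrink the petals, and unions restore their density at no cost in expansion.

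\begin{definition}
The Poisson process of a petal $P$ of density $\theta$ consists of independent copies of $P$ arriving at rate $1/\theta$. We write $U_t(P)$ for the union of the copies that arrive by time $t$.
\end{definition}

\begin{lemma}\label{ops}
Let $P$ be a petal of density $\theta$, expansion $\delta$ and correlation $\rho$.
\begin{itemize}
\item[(i)] If $U$ is an independent petal of density $u$, expansion $\delta'$ and correlation $\rho'$, then $P\cap U$ is a petal of expansion $\delta'+\delta/u$ and correlation $\rho\rho'$.
\item[(ii)] $U_t(P)$ is a petal of density $u=1-e^{-t}$, expansion $\delta$ and correlation $\rho+u$.
\end{itemize}
\end{lemma}
\begin{proof}
For a fixed set $A$, let $\lambda(A)=\theta^{-1}\E\,r(P\cap A)-r(A)$. For $i\notin A$,
\begin{equation}\label{incr}
\lambda(A\cup\{i\})-\lambda(A)=\PP\big(i\in\cl(A),\ i\notin\cl(P\cap A)\mid i\in P\big)\ge0 .
\end{equation}
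Since $\lambda(\emptyset)=0$ and $\lambda([n])\le\delta n$, we get
\begin{equation}\label{gap}
\theta\, r(A)\le\E\,r(P\cap A)\le\theta\,(r(A)+\delta n).
\end{equation}

(i) The upper bound in \eqref{gap} with $A=U$ gives $\E\,r(P\cap U)\le(R+\delta'+\delta/u)\,\theta un$. Correlations multiply by independence.

(ii) Copies containing a given coordinate arrive at rate $1$, which gives the density. Write $U_t=U_t(P)$ and $y(t)=\E\,r(U_t)$. By submodularity and the lower bound in \eqref{gap},
\[
y'(t)=\theta^{-1}\E[r(U_t\cup P)-r(U_t)]\le\theta^{-1}\E[r(P)-r(P\cap U_t)]\le(R+\delta)n-y(t).
\]
Hence $y(t)\le(R+\delta)un$. Finally, condition on $i\in U_t$. The first copy containing $i$ has the law of $P$ given $i\in P$, and the other copies can be coupled inside an unconditioned Poisson process. So any $j\ne i$ is covered with probability at most $\rho+u$.
\end{proof}

\begin{lemma}\label{refine}
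For every $\eta\ge\delta$, a camellia code has a petal of expansion $\eta$ and correlation $\dfrac{8\delta\rho}{(1-\rho)^2\eta}$.
\end{lemma}
\begin{proof}
Let $a=1-\rho$, $\gamma=(1+\rho)/2$ and $u_k=a\gamma^k/2$. Set $Q_0=P$ and $Q_{k+1}=P\cap U_t(Q_k)$, where the two sets are independent and $1-e^{-t}=u_k$. We have $\rho(\rho\gamma^k+u_k)=\rho\gamma^{k+1}$. So by Lemma \ref{ops} and induction, $Q_k$ has correlation $\rho\gamma^k$ and expansion
\[
\delta+\sum_{l<k}\frac{\delta}{u_l}=\delta+\frac{4\gamma\delta}{a^2}(\gamma^{-k}-1)\le\frac{4\delta}{a^2}\gamma^{-k}.
\]
If $\eta<4\delta/a^2$, then $P$ itself works. Otherwise take the largest $k$ with $4\delta\gamma^{-k}/a^2\le\eta$. Since $\gamma\ge1/2$, it satisfies $\gamma^k\le8\delta/(a^2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{base} to the petal of Lemma \ref{refine} with $\eta=\max(\delta,(C-R)/2)$. The resulting exponent is $\eta(C-R-\eta)(1-\rho)^2/(16\delta\rho)$. Now use $\eta\ge(C-R)/2$ and $C-R-\eta\ge(C-R-\delta)/2$.
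\end{proof}

Theorem \ref{exact} needs three more facts: a sharp bound on $d$, a count of the codewords of weight $O(\kappa)$, and a bound on the probability that the decoder lands far from $X$.

\begin{lemma}\label{dist}
If a camellia code has a second petal $Q$ of expansion $\delta'\le 1-R$ and correlation $\rho'$, then
\[
1+\rho(d-1)\ge\frac{1-R-\delta'}{\delta+\rho'}.
\]
In particular, if $\delta,\rho\to0$ and $1-R=\Omega(1)$, then $d\ge(1-o(1))(1-R)\kappa$.
\end{lemma}
\begin{proof}
Order the coordinates by the time at which the Poisson process of $Q$ first covers them, breaking ties with i.i.d.\ uniform labels. Let $A_i$ be the set of predecessors of $i$. Sum \eqref{incr} along this order. By invariance, for each $i$,
\begin{equation}\label{order}
\delta\ge\PP\big(i\in\cl(A_i),\ i\notin\cl(P\cap A_i)\big),
\end{equation}
where $P$ is independent of the order and conditioned to contain $i$.

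Take a codeword $c\ni i$ of weight $d$. Put $B=(c\cap P)\setminus\{i\}$ and $k=|B|$, so that $\E k\le\rho(d-1)$. Let $Q^*$ be the first copy containing $i$, let $\tau\sim\mathrm{Exp}(1)$ be its arrival time, and let $U$ be the union of the earlier copies. Let $Q^<$ consist of the points of $Q^*$ with a smaller label than $i$. Then $Q^<\subseteq A_i\subseteq U\cup Q^*$, and $(Q^*,Q^<)$ is independent of $U$.

Condition on $P$. Copies meeting $B$ arrive at rate at most $k$, so $\PP(U\cap B=\emptyset)\ge\E e^{-k\tau}=1/(k+1)$. Also $\PP(Q^*\cap B\ne\emptyset)\le k\rho'$. In any ordering of $Q$, exactly $|Q|-r(Q)$ points are in the closure of their predecessors, so invariance gives $\PP(i\in\cl(Q^<))\ge1-R-\delta'$.

Suppose that $i\in\cl(Q^<)$ and that $U$ and $Q^*$ both miss $B$. Then $i\in\cl(A_i)$, while $c$ contains $i$ and vanishes on $P\cap A_i$. So the event in \eqref{order} holds. By Jensen's inequality,
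\[
\delta\ge\E\,\frac{1-R-\delta'-k\rho'}{k+1}\ge\frac{1-R-\delta'}{1+\rho(d-1)}-\rho'.
\]
For the last claim, Lemma \ref{refine} provides $Q$ with $\delta'=\delta+\sqrt\rho=o(1)$ and $\rho'=O(\delta\sqrt\rho)=o(\delta)$.
\end{proof}

In the next two lemmas we work under the assumptions of the first sentence of Theorem \ref{exact}. Fix $g>0$ with $C-R-\delta\ge g$ and $1-\rho\ge g$. Note that $\kappa\to\infty$ and $\log n=o(\kappa)$. No constant below depends on the position in the sequence.

\begin{lemma}\label{count}
For every fixed $\Lambda\ge1$, at most $e^{o(\kappa)}$ codewords have weight at most $\Lambda\kappa$.
\end{lemma}
\begin{proof}
Call these codewords light. Lemma \ref{refine} gives a petal of expansion $\delta+g/4$ and correlation $D/\kappa$, with $D=32/g^3$. Thin it by deleting each point independently with probability $g/4$. Since $1-R-\delta\ge g$, the expected size of the thinned set exceeds its expected rank by at least a fraction $g/2$ of that size.

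For a coordinate $j$, condition on $j$ lying in the thinned set. Let $Q^+$ and $Q$ be the sets before and after thinning, with $j$ removed. Then
\[
\PP(k\in Q^+)\le D/\kappa\ \text{ for all }k,\qquad \PP(j\in\cl(Q))\ge g/2 .
\]
Whenever $j\in\cl(Q)$, fix $u_Q\subseteq Q$ such that $u_Q\cup\{j\}$ is a dual codeword.

Let $M\ge1$ be a constant and $A$ a set with $|A|\le M\kappa$. Let $\mathcal D$ be the event that $j\in\cl(Q)$ and $|Q\cap A|\le q:=4DM/g$. By Markov's inequality, $\PP(\mathcal D)\ge g/4$. Define
\[
\Phi_j(c)=\E_Q\big[\mathbf 1_{\mathcal D}\,(-1)^{|u_Q\cap c\cap A|}\big].
\]
This is a vote on $c_j$ that sees only the part of $c$ inside $A$.

\medskip\noindent\emph{Claim 1. Fix $M$ and $\zeta>0$. Far enough along the sequence, and for every such $A$, the light words can be split into at most $e^{\zeta\kappa}$ classes, on each of which every $\Phi_j$ varies by at most $g/5$.}

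For a light word $c$, let $S$ contain each point of $c\cap A$ independently with a constant probability $p$. Put
\[
\widehat\Phi_j(S)=\E_Q\big[\mathbf 1_{\mathcal D}\,(1-2/p)^{|u_Q\cap S|}\big].
\]
Its mean over $S$ is $\Phi_j(c)$, because $(1-p)+p(1-2/p)=-1$. The term indexed by $Q$ depends only on $S\cap Q$ and has absolute value at most $(2/p)^q$. Apply (F) to the exponentials of these terms, with weights $\PP(Q)\kappa/D$, and then Hoeffding's lemma. This gives
\[
\PP_S\big(|\widehat\Phi_j(S)-\Phi_j(c)|>g/10\big)\le2\exp\left(-\frac{g^2(p/2)^{2q}\kappa}{200D}\right)=o(1/n).
\]
Also $|S|\le2p\Lambda\kappa$ with probability at least $1/2$. So some $S\subseteq A$ of at most this size has $|\widehat\Phi_j(S)-\Phi_j(c)|\le g/10$ for all $j$. Classify $c$ by such an $S$. If $p$ is small enough in terms of $M,\Lambda,\zeta$, there are at most $e^{\zeta\kappa}$ choices of $S$. This proves Claim 1.

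\medskip\noindent\emph{Claim 2. There is $\beta=\beta(g,\Lambda)>0$, and for each $M$ there is $\gamma=\gamma(g,\Lambda,M)>0$, with the following property. Let $\mathcal G$ be a nonempty family of light words that agree at $j$. Let $H$ be the set of coordinates outside $A$ that lie in at least a fraction $\gamma$ of the members of $\mathcal G$. If $|c\cap H|$ has average at most $\beta\kappa$ over $\mathcal G$, then $(-1)^{c_j}\Phi_j(c)$ has average at least $g/8$.}

Put $\xi=g/80$ and $b=2D\Lambda/\xi$. Choose $m$ with $(1-(g/4)^b)^{m/2}\le\xi$, and let $\beta=\xi/(mD)$. Draw $c$ uniformly from $\mathcal G$, independently of $(Q^+,Q)$. Given $c$ and $Q^+$, draw $c^1,\dots,c^m$ independently and uniformly among the members of $\mathcal G$ that agree with $c$ on $A\cap Q^+$. Each $c^l$ is uniform on $\mathcal G$ and independent of $Q^+$. Let $B_l=(c^l\cap Q^+)\setminus(A\cup H)$, so that $\E|B_l|\le D\Lambda$. We consider four events.
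\begin{itemize}
\item[(a)] No $c^l$ meets $H\cap Q^+$. This fails with probability at most $mD\beta=\xi$.
\item[(b)] At least $m/2$ of the sets $B_l$ have size at most $b$. This fails with probability at most $\xi$, by two applications of Markov's inequality.
\item[(c)] $|A\cap Q^+|\le DM/\xi$. This fails with probability at most $\xi$.
\item[(d)] The sets $B_l$ are pairwise disjoint.
\end{itemize}
To control (d), suppose that (c) holds. The pattern of $c$ on $A\cap Q^+$ has frequency below $\sqrt\gamma$ in $\mathcal G$ with probability at most $2^{DM/\xi}\sqrt\gamma$. Given a more frequent pattern, each coordinate outside $A\cup H$ lies in $c^l$ with probability at most $\sqrt\gamma$. So (c) holds and (d) fails with probability at most $(2^{DM/\xi}+m^2D\Lambda)\sqrt\gamma$. Choose $\gamma$ to make this at most $\xi$.

Under (b) and (d), the thinning deletes each of the small sets $B_l$ entirely with probability at least $(g/4)^b$, independently. So it deletes one of them except with probability $\xi$. In total, with probability at least $1-5\xi=1-g/16$, some $l$ satisfies $c^l\cap Q=c\cap A\cap Q$. If $\mathcal D$ also holds, then
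\[
|u_Q\cap c\cap A|=|u_Q\cap c^l|\equiv c^l_j=c_j\pmod 2 .
\]
The average of $(-1)^{c_j}\Phi_j(c)$ is therefore at least $g/4-2g/16=g/8$. This proves Claim 2.

\medskip
Suppose now that there are at least $e^{\zeta_0\kappa}$ light words along a subsequence, for some $\zeta_0>0$. Fix an integer $L>2\Lambda/\beta$ and let $\zeta=\zeta_0/(4L)$. For $k=0,\dots,L$ we construct a constant $M_k$, a set $A_k$ with $|A_k|\le M_k\kappa$, and a family $\mathcal F_k$ of at least $e^{(\zeta_0-2k\zeta)\kappa}$ light words, each having at least $k\beta\kappa/2$ points in $A_k$. For $k=L$ this is a contradiction. Start with $A_0=\emptyset$, $M_0=1$ and all light words.

Given step $k<L$, apply Claim 1 with $A=A_k$, and keep the class containing the most members of $\mathcal F_k$. At least two words remain, so two independent uniform samples from them differ with probability at least $1/2$. Hence there is a coordinate $j$ such that the subfamilies with $c_j=0$ and with $c_j=1$ each hold a fraction at least $1/(4n)$ of the remaining words.

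If both subfamilies met the hypothesis of Claim 2, their averages of $\Phi_j$ would differ by at least $g/4$, which Claim 1 forbids. So in one of them $|c\cap H|$ has average above $\beta\kappa$. At least a fraction $\beta/(2\Lambda)$ of its members then have $|c\cap H|\ge\beta\kappa/2$. Let these form $\mathcal F_{k+1}$, and let $A_{k+1}=A_k\cup H$. The set $H$ is disjoint from $A_k$ and has size at most $\Lambda\kappa/\gamma$, so we may take $M_{k+1}=M_k+\Lambda/\gamma$. The family has shrunk by a factor of at most $e^{\zeta\kappa}\cdot8n\Lambda/\beta$, which is eventually below $e^{2\zeta\kappa}$. This completes the construction.
\end{proof}

\begin{lemma}\label{far}
There are a constant $a>0$ and a decoder whose output is a codeword $\widetilde X$ such that, far enough along the sequence, $\PP(|\widetilde X\oplus X|>w)\le2e^{-aw}$ for all $w\ge\kappa$.
\end{lemma}
\begin{proof}
Degrade the channel by rounding each $\epsilon_i$ up to a fine finite grid in $(0,1/2]$, losing at most $g/4$ in capacity. Let $\mu_0$ be the law of the resulting noise symbols $N_j$. Pick a symbol $y^*=(\epsilon^*,1)$ of positive mass with $\epsilon^*<1/2$. Let $\mu_1$ be the law obtained from $\mu_0$ by replacing the symbol with $y^*$ with probability $p$. For a small constant $p>0$, the law $\mu_1$ defines a symmetric channel of capacity at least $C-g/2$. Its log-likelihood ratio
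\[
\ell(\epsilon,z)=\ln\frac{\mu_1(\epsilon,z)}{\mu_1(\epsilon,1-z)}
\]
is bounded in absolute value by a constant $b$, and $\zeta:=-p\,\ell(y^*)/2$ is positive. By Theorem \ref{main} and \eqref{compare}, the code has $\Pglo\le ne^{-\Omega(\kappa)}=o(1)$ on this channel.

Let $\mathcal B$ be the set of noise vectors $y$ for which some codeword $c$ with $|c|>w$ has $\sum_{j\in c}\ell(y_j)\le\zeta|c|$. Take such $y$ and $c$, and replace each symbol by $y^*$ with probability $p$. The new sum has mean at most $-\zeta|c|$ and variance at most $b^2|c|$. For large $\kappa$ it is negative with probability at least $1/2$, and then maximum likelihood decoding for $\mu_1$ fails. Thus $\mu_0^{n}(\mathcal B)=o(1)$.

Let $\widetilde X$ be the result of applying the maximum likelihood decoder for $\mu_1$ to the output of the channel $\mu_0$. If $c=\widetilde X\oplus X$ has weight above $w$, then $\sum_{j\in c}\ell(N_j)\le0$. Every $y\notin\mathcal B$ must then differ from $N$ in at least $\zeta|c|/(2b)$ coordinates of $c$. So $d_T(N,\mathcal B^c)\ge\zeta\sqrt w/(2b)$, and (T) gives the lemma with $a=\zeta^2/(16b^2)$.
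\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $w=\Lambda'\kappa$, where the constant $\Lambda'\ge1$ satisfies $a\Lambda'\ge\Lambda\ln(1/Z)$. Compute $\widetilde X$ as in Lemma \ref{far}. Among the codewords within distance $w$ of $\widetilde X$, output one that is most likely for the original channel.

An error requires either that $|\widetilde X\oplus X|>w$, or that $X\oplus c$ be at least as likely as $X$ for some nonzero codeword $c$ of weight at most $2w$. For a fixed $c$, the latter has probability at most $Z^{|c|}\le Z^d$. Lemmas \ref{far} and \ref{count} give
\[
\Pglo\le2Z^{\Lambda\kappa}+e^{o(\kappa)}Z^d .
\]
This is the first statement. The second follows by taking $\Lambda=1$ and using Lemma \ref{dist} and \eqref{compare}.
\end{proof}

We turn to optimality. The code $RM(m,r)$ consists of the polynomials of degree at most $r$ on $\mathbb F_2^m$. Its rate is $R_{m,r}=\PP(\mathrm{Bin}(m,1/2)\le r)$, which changes by $O(m^{-1/2})$ when $m$ or $r$ changes by one.

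\begin{lemma}\label{example}
Fix $R_0\in(0,1)$, and let $1\le t<s$ be integers with $s\to\infty$. There are camellia codes, also in the sense of \cite{camellia}, that contain a codeword of weight $2^s$ and have
\[
\log_2n=(s2^{s-t})^3,\qquad R=R_0+o(1),\qquad\rho=2^{-t},\qquad\delta=(1-R_0+o(1))(1-\rho)2^{t-s}.
\]
\end{lemma}
\begin{proof}
Let $m=(s2^{s-t})^3$ and choose $r$ with $R_{m,r}=R_0+O(m^{-1/2})$. Fix an $s$-dimensional subspace $V$ of $\mathbb F_2^m$. Take the sum of $RM(m,r)$ and the code of all functions that are constant on the cosets of $V$. The indicator of $V$ is a codeword of weight $2^s$. The two summands intersect in a copy of $RM(m-s,r)$, so
\[
R=R_{m,r}+2^{-s}(1-R_{m-s,r}).
\]
Let $G$ consist of the affine bijections whose linear part preserves $V$. Let $P$ be a uniform affine subspace of codimension $t$ whose direction, together with $V$, spans $\mathbb F_2^m$. These subspaces form one $G$-orbit. The probability $\PP(j\in P\mid i\in P)$ equals $(2^{s-t}-1)/(2^s-1)$ if $i-j\in V\setminus\{0\}$, and $2^{-t}$ if $i-j\notin V$. So the correlation is $2^{-t}$.

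The restriction of the code to $P$ is the same construction with parameters $(m-t,s-t)$. Its rate therefore exceeds $R$ by
\[
\delta=R_{m-t,r}-R_{m,r}+(1-R_{m-s,r})(2^{t-s}-2^{-s}).
\]
Since $s/\sqrt m=o(2^{t-s})$, this has the stated form.

Finally, the uniform law on the orbit of $P$ under the full symmetry group is a mixture of images of the law of $P$ under code symmetries. All these images have the same density, petal rate and correlation bound, so the mixture does too.
\end{proof}

\begin{corollary}\label{tight}
On every symmetric channel with $0<Z<1$, the codes of Lemma \ref{example} satisfy
\[
\min(\Pglo,\Ploc)\ge Z^{(1+o(1))\frac{(1-R)(1-\rho)}{\delta\rho}}.
\]
Hence the order $1/(\delta\rho)$ in Theorem \ref{main} is optimal, and the exponent in Theorem \ref{exact} is attained at every rate $R_0\in(0,C)$.
\end{corollary}
\begin{proof}
Let $c\ni i$ be the codeword of weight $2^s$, and reveal the unordered pair $\{X,X\oplus c\}$ to the decoder. Decoding $X_i$ from the other outputs becomes a test between the two inputs from $2^s-1$ channel uses. By Chernoff's theorem \cite{chernoff} and the symmetry of the channel, its error probability is $Z^{(1+o(1))2^s}$. Now use $2^s=(1+o(1))(1-R)(1-\rho)\kappa$ and \eqref{compare}. The choice $t=\lfloor7s/8\rfloor$ makes $\delta$, $\rho$ and $\delta\rho\log n$ tend to $0$.
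\end{proof}

\begin{corollary}\label{double}
Suppose that a doubly transitive code has rate at most $R+\delta<C$ on a single nonempty set $A$ of at most $n/2$ coordinates, where $\delta>0$. Then
\[
\Ploc\le\exp\left(-\frac{(C-R)(C-R-\delta)\,n}{256\,\delta\,|A|}\right).
\]
\end{corollary}
\begin{proof}
The image of $A$ under a uniform symmetry is a petal of expansion $\delta$ and correlation $|A|/n\le1/2$. Apply Theorem \ref{main}.
\end{proof}

{\bf Remarks.}
(1) The main theorem of \cite{camellia} gives $\Ploc=O(\sqrt\rho)$, and the closest later result is Lemma \ref{base}, due to Pfister \cite{pfister}. Both need $\rho\to0$ to give vanishing error. Theorem \ref{main} multiplies Pfister's exponent by $(C-R)(1-\rho)^2/(32\delta)$, which is unbounded as $\delta\to0$, and it gives vanishing error at constant correlation. For constant $\delta$, Corollary \ref{tight} shows that Lemma \ref{base} already has the right order. The exponent in Lemma \ref{base} degenerates as the gap to capacity closes, whereas the one in Theorem \ref{exact} does not depend on the gap.

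(2) The idea of exploiting a small increase in rate under restriction is due to Reeves and Pfister \cite{reeves}. It was developed into recursions over nested codes in \cite{focs,nested}. Corollary \ref{double} needs only one restriction, since Lemma \ref{refine} generates the smaller ones. For example, one hyperplane already gives $\Ploc\le\exp(-\Omega(\sqrt{\log n}))$ for RM codes below capacity. With optimally chosen petals, Theorem \ref{main} does not improve the order of the exponent that \cite{pfister} obtains for RM codes. The gain here concerns the class of all camellia codes.

(3) The lower bound in \eqref{gap} is Shearer's inequality. The concentration step in Claim 1 is the tail bound for read-$k$ families \cite{readk}, and its sampling step follows the argument of Katz and Trevisan for locally decodable codes \cite{kt}. Counting light words through short approximate descriptions is in the spirit of Kaufman, Lovett and Porat \cite{klp}. Lemma \ref{far} is a form of the principle of Tillich and Z\'emor \cite{tz} that large distance forces a sharp threshold.

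(4) Two questions are left open. First, Theorem \ref{main} and Lemma \ref{dist} hold at all lengths, but we prove the exact constant of Theorem \ref{exact} only when $\log n=o(\kappa)$. The block error bound needs a restriction on the length, because direct sums of copies of a code preserve $\delta$ and $\rho$. We expect that the bound on $\Ploc$ needs none. Second, some dependence on $1-\rho$ is necessary in Theorem \ref{main}: in any transitive code, an i.i.d.\ set of density $\rho$ is a petal of expansion $R(1-\rho)/\rho$. We do not know whether the square is necessary.

\begin{thebibliography}{99}\small
\bibitem{camellia} E. Abbe and C. Sandon. Reed-Muller codes have vanishing bit-error probability below capacity: a simple tighter proof via camellia boosting. arXiv:2312.04329, 2023.
\bibitem{focs} E. Abbe and C. Sandon. A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels. FOCS 2023; arXiv:2304.02509.
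\bibitem{chernoff} H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23, 1952.
\bibitem{finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{readk} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{kt} J. Katz and L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.
\bibitem{klp} T. Kaufman, S. Lovett and E. Porat. Weight distribution and list-decoding size of Reed-Muller codes. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{pfister} H. D. Pfister. Yet another proof that Reed-Muller codes achieve capacity. arXiv:2612.50946, 2026.
\bibitem{nested} H. D. Pfister and G. Reeves. From symmetry to capacity: nested codes on binary memoryless symmetric channels. arXiv:2504.15394, 2025.
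\bibitem{reeves} G. Reeves and H. D. Pfister. Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity. \emph{IEEE Trans. Inform. Theory} 70, 2024.
\bibitem{talagrand} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
\bibitem{tz} J.-P. Tillich and G. Z\'emor. Discrete isoperimetric inequalities and the probability of a decoding error. \emph{Combin. Probab. Comput.} 9, 2000.
\end{thebibliography}

\end{document}
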